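\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\dv{\operatorname{div}}
\def\cA{\mathcal A}
\def\crd{c_{\mathrm r}}
\def\one{\mathbf 1}
\let\ol=\overline
\let\ul=\underline

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Fisher-KPP propagation in two-phase media: the fastest road}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A given volume per unit length of a highly diffusive material is distributed, in an arbitrary way, in a homogeneous environment. We determine, in every dimension $N\geq2$, the largest Fisher-KPP invasion speed that this can produce. The maximum is attained by a single straight road with round cross-section. If the material is scarce, the road has to be interrupted by gaps. In the plane, this happens exactly below a threshold that we identify. We derive the limit of the maximal speed for large diffusivity, which is finite only in the plane, and we find the optimal bound for planar periodic composites. The proofs rest on an isoperimetric inequality for the decay rate of exponential solutions.
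\end{abstract}

\section{Introduction}

This paper is concerned with the arrangement of diffusivity that makes an invasion as fast as possible. Berestycki, Roquejoffre and Rossi \cite{BRR1,BRR2} showed that a single line of fast diffusion can raise the speed of a Fisher-KPP front in the plane. They obtained the new speed from exponential solutions concentrated along the line. Related speeds are known for thin strips of high diffusivity \cite{LW,CHW,Huang} and for cylinders with fast diffusion on the boundary \cite{RTV,BGT}, whose cross-section is optimised numerically in \cite{BGT}. In these works the road is straight and uniform. One may ask whether the same material would be more effective if it were split into several roads, bent, branched, finely mixed with its surroundings or broken into pieces.

The optimisation of invasion speeds goes back to the study of fragmented habitats by Shigesada, Kawasaki and Teramoto \cite{SKT}, and it is well understood in dimension one. Liang, Lin and Matano \cite{LLM} proved that the fastest periodic growth rate with given mean is a comb of Dirac masses; see \cite{XM,Ito} for other constraints and for minimisation. Nadin \cite{Nadin} proved that the Schwarz rearrangement of the growth rate, or of the diffusion coefficient, does not decrease the speed. He also showed that the analogous statement for the Steiner symmetrisation of the growth rate fails in higher dimension. Liang and Matano \cite{LM} found the optimal growth rate in the plane among stratified ones, that is, among functions of one variable. To our knowledge, the optimal diffusion coefficient was not known in any dimension $N\geq2$. The goal of the present paper is to find it, with no assumption on the geometry.

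Let $n:=N-1\geq1$ and write $X=(x,y)\in\R\times\R^n$. The equation reads
\begin{equation}\label{Cauchy}
\partial_tu-\dv(a(x,y)\nabla u)=f(u),\qquad t>0,\ (x,y)\in\R^N,
\end{equation}
where $f\in C^1([0,1])$ is of KPP type:
$$f(0)=f(1)=0,\qquad f'(0)=1,\qquad 0<f(s)\leq s\ \text{ for }s\in(0,1).$$
Initial data $u_0\not\equiv0$ are always continuous and compactly supported, with values in $[0,1]$. We fix $D>1$ and call {\em medium} any measurable function $a:\R^N\to[1,D]$. The values $1$ of $f'(0)$ and of the background diffusivity just fix the units. When $a\equiv1$, solutions spread with the speed $2$ \cite{KPP,AW}.

The local proportion of fast material is $\theta_a:=(a-1)/(D-1)$. For a two-phase medium, it is the indicator function of the set $\{a=D\}$. We let $\cA(m)$ be the class of media that use at most a volume $m$ per unit length:
\begin{equation}\label{budget}
\limsup_{\ell\to+\infty}\frac1\ell\int_0^\ell\!\!\int_{\R^n}\theta_a(x,y)\,dy\,dx\leq m.
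\end{equation}
A general medium need not have a spreading speed, so we use two quantities. The {\em upper speed} $\ol w(a)$ is the infimum of the $c>0$ such that all solutions satisfy
$$\lim_{t\to+\infty}\ \sup_{x\geq ct,\ y\in\R^n}u(t,x,y)=0.$$
The {\em lower speed} $\ul w(a)$ is the supremum of the $c>0$ such that all solutions satisfy
$$\forall\rho>0,\qquad\lim_{t\to+\infty}\ \inf_{0\leq x\leq ct,\ |y|\leq\rho}u(t,x,y)=1.$$
If they coincide, their common value $w(a)$ is the {\em asymptotic speed of spreading} in the direction $e_1$.

\subsection{Statement of the main results}

We call {\em cross-section} a measurable function $b:\R^n\to[1,D]$, and we set, for $\sigma>0$,
\begin{equation}\label{alpha}
\alpha(\sigma,b):=\inf_{\vp\in H^1(\R^n)\setminus\{0\}}
\left(\frac{\int(\sigma\vp^2+b|\nabla\vp|^2)}{\int b\vp^2}\right)^{1/2}.
\end{equation}
Let $b_m$ be equal to $D$ in the centred ball of $\R^n$ of measure $m$, and to $1$ elsewhere. The medium $a(x,y)=b_m(y)$ is the {\em uniform road}. The function
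$$A(m):=\alpha(1,b_m),\qquad m\geq0,$$
is continuous and nonincreasing, from $A(0)=1$ to $A(+\infty)=D^{-1/2}$. It is determined by the explicit equation \eqref{Bessel} below. Let $\hat A$ be its convex envelope, and define
$$c^*(m):=\min_{\lambda>0}\frac{\lambda+\lambda^{-1}}{\hat A(m\lambda^n)},\qquad
\crd(m):=\min_{\lambda>0}\frac{\lambda+\lambda^{-1}}{A(m\lambda^n)}.$$
The optimisation problem is solved by the following

\begin{theorem}\label{thm:main}
Let $N\geq2$, $D>1$ and $m>0$. Then:
\begin{enumerate}[(i)]
\item {\em(Upper bound).} Every $a\in\cA(m)$ satisfies $\ol w(a)\leq c^*(m)$.
\item {\em(Optimal medium).} There exist $0\leq m_1\leq m\leq m_2$ and $a\in\cA(m)$ such that $a(x,\cdot)\in\{b_{m_1},b_{m_2}\}$ for all $x$ and $w(a)=c^*(m)$. Media of this form which are periodic in $x$ have lower speeds arbitrarily close to $c^*(m)$.
\item {\em(Media independent of $x$).} Among the media of $\cA(m)$ which do not depend on $x$, the largest upper speed is $\crd(m)$. This is the asymptotic speed of spreading of the uniform road.
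\end{enumerate}
\end{theorem}

In the optimal medium, the two cross-sections alternate on longer and longer intervals. If $m_1=0$, we call it an {\em interrupted road}. In order to decide which case occurs, we set
$$\gamma:=\max_{m>0}\frac{1-A(m)}m>0,$$
and we let $m_0$ be the largest point where the maximum is attained.

\begin{theorem}\label{thm:shape}
The optimal medium has the following shape.
\begin{enumerate}[(i)]
\item {\em(Small volume).} For small $m$, an interrupted road is optimal and
$$c^*(m)=2+2\gamma m+O(m^2).$$
Instead, $\crd(m)-2$ is $O(m^2)$ if $N=2$, it is $O(e^{-c/m})$ for some $c>0$ if $N=3$, and it vanishes for small $m$ if $N\geq4$.
\item {\em(Large volume).} For large $m$, the uniform road is optimal.
\item {\em(Threshold in the plane).} Let $N=2$. Then $2\gamma m_0<1$, and the uniform road is optimal if and only if
$$m\geq m_*:=\frac{m_0}{\sqrt{1-2\gamma m_0}}.$$
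If $m<m_*$, an interrupted road of width $m_0c^*(m)/2$ is optimal and
$$c^*(m)=2\left(\gamma m+\sqrt{1+\gamma^2m^2}\right).$$
\end{enumerate}
\end{theorem}

For $N\geq3$, Theorem \ref{thm:main} gives the maximal speed and an optimal medium for every $m$, but we do not know whether the regimes (i) and (ii) are separated by a single threshold.

We next remove the bound on the diffusivity, keeping fixed the total excess $\kappa:=(D-1)m$. This amounts to an $L^1$ constraint on $a-1$. The class of admissible media then increases with $D$.

\begin{theorem}\label{thm:limit}
For $\kappa>0$, let $C(\kappa)$ be the limit of $c^*(\kappa/(D-1))$ as $D\to+\infty$. If $N\geq3$ then $C(\kappa)=+\infty$. If $N=2$ then
$$C(\kappa)=\begin{cases}
2\left(\gamma_\infty\kappa+\sqrt{1+\gamma_\infty^2\kappa^2}\right)&\text{if }\kappa\leq\kappa_*\\[2mm]
\displaystyle\min_{\alpha>0}\frac{1+\alpha^2+\kappa^2\alpha^4/4}{\alpha}&\text{if }\kappa\geq\kappa_*,
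\end{cases}$$
where, with $z:=(\sqrt{17}-1)/4$,
$$\gamma_\infty=\frac{(1-z)z^{3/2}}{\sqrt2}\approx0.107,\qquad
\kappa_*=\sqrt{\frac2{z^3(2z-1)}}\approx2.735.$$
\end{theorem}

The second expression is the speed along the line with a Wentzell condition studied in \cite{LW,CHW,Huang}. Thus, for $\kappa\geq\kappa_*$, no planar medium with bounded diffusivity and the same excess is faster than that line.

Lastly, we consider planar composites. Let $N=2$ and $0<m<L$. We call $\cA_L(m)$ the class of media which are $L$-periodic in $y$ and satisfy \eqref{budget} with $\R^n$ replaced by $(0,L)$. It contains all doubly periodic media with period $L$ in $y$ and volume fraction $m/L$. Let $b^L_m$ be the {\em simple laminate}, equal to $D$ where $\mathrm{dist}(y,L\Z)<m/2$ and to $1$ elsewhere. Let $\hat\alpha_L(\sigma,\cdot)$ be the convex envelope on $[0,L]$ of $\alpha_L(\sigma,m):=\alpha(\sigma,b_m^L)$.

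\begin{theorem}\label{thm:periodic}
Let $N=2$ and $D>1$. Then:
\begin{enumerate}[(i)]
\item {\em(Optimal bound).} For $0<m<L$,
$$\sup_{a\in\cA_L(m)}\ol w(a)=c_L^*(m):=\inf_{\sigma>0}\frac{1+\sigma}{\hat\alpha_L(\sigma,m)},$$
and this value is approached by the lower speeds of doubly periodic two-phase media.
\item {\em(Small cells).} There is $L_0=L_0(D)>0$ such that, if $L\leq L_0$, the simple laminate attains the supremum for every $m\in(0,L)$.
\item {\em(Large cells).} If $m<m_*$ and $L$ is large enough, it does not.
\end{enumerate}
\end{theorem}

The core of these results is Theorem \ref{thm:iso} below: among all cross-sections with the same amount of fast material, the ball minimises \eqref{alpha}. This does not follow from symmetrisation alone, because the fast material increases both the numerator and the denominator of the quotient. In related two-phase eigenvalue problems the concentric ball may fail to be optimal, and optimal shapes may not exist \cite{CLM,MNP}.

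\subsection{Biological interpretation}

Think of the fast material as a corridor where individuals move easily and reproduce as they do elsewhere. Theorem \ref{thm:main} gives the worst invasion speed compatible with a given amount of corridor, and it requires no map of the landscape. Splitting, bending or branching the corridor never beats the best straight one.

Connectivity is a more delicate matter. A narrow corridor is inefficient, since individuals leave it before they have travelled far. A very wide one wastes material, since the speed cannot exceed $2\sqrt D$. There is therefore a width with the best return per unit volume. When the material does not suffice to build a road of about that width all the way, it is better to leave gaps than to make the road thinner. For $N\geq4$ and small $m$ the contrast is extreme: no medium independent of $x$ has any effect on the speed, whereas the interrupted road does.

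Theorem \ref{thm:limit} distinguishes landscapes from three-dimensional environments, such as a tissue crossed by fibres. In the plane, the total excess of diffusivity controls the speed. In space, an arbitrarily small excess, concentrated in a thin enough fibre, produces an arbitrarily fast invasion.

\subsection{Organization of the paper}

In Section \ref{sec:ltb} we recall the estimates on the heat kernel and derive a quantitative hair-trigger effect. Section \ref{sec:iso} contains the isoperimetric inequality. In Section \ref{sec:prop} we bound the speed of a general medium from above and that of a road with variable section from below, and we deduce Theorem \ref{thm:main}. Theorems \ref{thm:shape}, \ref{thm:limit} and \ref{thm:periodic} are proved in Sections \ref{sec:shape}, \ref{sec:limit} and \ref{sec:periodic} respectively.

\section{Long time behaviour}\label{sec:ltb}

Let $P_t$ be the semigroup generated by $\dv(a\nabla\cdot)$. Its kernel $p_t$ is continuous and satisfies Aronson's estimates \cite{Aronson,FS}: there is $C=C(N,D)$ such that
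\begin{equation}\label{Aronson}
\frac{e^{-C|X-X'|^2/t}}{Ct^{N/2}}\leq p_t(X,X')\leq\frac{Ce^{-|X-X'|^2/(Ct)}}{t^{N/2}}.
\end{equation}
Solutions of \eqref{Cauchy} are understood in the mild sense. They are continuous, they satisfy $0<u\leq1$ for $t>0$, and the comparison principle holds. In particular $u\leq e^tP_tu_0$.

We let $B(X)$ denote the unit ball of $\R^N$ with centre $X$. Given $\delta\in(0,1)$, take $\eta\in(0,1)$ such that $f(s)\geq(1-\delta)s$ on $[0,\eta]$. Comparison with the linear equation yields, for $0<\mu\leq\eta e^{-T}$,
\begin{equation}\label{linear}
u(t,\cdot)\geq\mu\one_{B(X)}\quad\Rightarrow\quad u(t+T,\cdot)\geq\mu e^{(1-\delta)T}P_T\one_{B(X)}.
\end{equation}

\begin{lemma}\label{lem:hair}
For every $\e>0$ there is $C>0$ such that, if $u(t_0,\cdot)\geq\mu$ in $B(X_0)$ with $0<\mu\leq1$, then
$$u(t,X)\geq1-\e\qquad\text{for }t\geq t_0+C(1+|\log\mu|+|X-X_0|).$$
\end{lemma}

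\begin{proof}
By \eqref{Aronson}, there is $T_0$ such that $e^{T_0/2}P_{T_0}\one_{B(X)}\geq2$ in $B(X')$ whenever $|X-X'|\leq1$. Apply \eqref{linear} repeatedly, with $\delta=1/2$ and $T=T_0$. Setting $\eta_0:=\eta e^{-T_0}$, we get
$$u(t_0+kT_0,X)\geq\min(2^k\mu,\eta_0)\qquad\text{for }|X-X_0|\leq k,\ k\in\mathbb N.$$
Let $U'=f(U)$, $U(0)=\eta_0$, and let $T_1$ be such that $U\geq1-\e/2$ on $[T_1,+\infty)$. If $u(t',\cdot)\geq\eta_0$ in the ball of centre $X$ and radius $\rho$, then
$$U(s)-u(t'+s,X)\leq e^{s\|f'\|_\infty}\int_{|X'-X|>\rho}p_s(X,X')\,dX'.$$
For $\rho$ large, depending on $\e$, this is at most $\e/2$ for all $s\leq T_0+T_1$. We conclude by taking $t'=t_0+kT_0$, with $k$ such that $t-t'\in[T_1,T_0+T_1]$.
\end{proof}

\section{Isoperimetric inequality for the decay rate}\label{sec:iso}

\subsection{Exponential solutions}

If $a(x,y)=b(y)$, the function $e^{(1+\sigma)t-\alpha x}\vp(y)$ solves the linearisation of \eqref{Cauchy} around $0$ if and only if
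\begin{equation}\label{exp}
\dv(b\nabla\vp)+\alpha^2b\vp=\sigma\vp.
\end{equation}
It travels with the speed $(1+\sigma)/\alpha$. Formula \eqref{alpha} is the Rayleigh quotient of \eqref{exp}. Normalising $\int\vp^2=1$, we write it as
\begin{equation}\label{EM}
\alpha(\sigma,b)=\inf_\vp\sqrt{\frac{\sigma+E}M},\qquad E:=\int b|\nabla\vp|^2,\quad M:=\int b\vp^2\in[1,D].
\end{equation}
Since $E$ can be made arbitrarily small, $\sigma/D\leq\alpha^2\leq\sigma$. We also see that, as functions of $\sigma$,
\begin{equation}\label{concave}
\alpha\text{ is concave},\qquad\alpha^2/\sigma\text{ is nonincreasing},\qquad\alpha^2-\sigma/D\text{ is nondecreasing}.
\end{equation}

We treat two cases at once. In the {\em free case} we set $Y:=\R^n$ and $I:=[0,+\infty)$. In the {\em periodic case}, $n=1$ and $b$ is $L$-periodic, and we set $Y:=\R/L\Z$ and $I:=[0,L/2]$. In the latter case the infimum \eqref{alpha} may be computed on $Y$. Indeed, replacing $\vp$ with $(\sum_j\vp(\cdot+jL)^2)^{1/2}$ gives a function on $Y$ whose quotient is not larger, and conversely a periodic function can be multiplied by a slowly varying cut-off. The radial variable $r=|y|$ ranges in $I$. In this section, $b_m$ stands for $b_m^L$ in the periodic case, and $B_R$ is the centred ball of $Y$ with radius $R$.

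Fix $\sigma>0$ and $\alpha>0$ with $\sigma/D<\alpha^2<\sigma$, and call
$$k:=\sqrt{\alpha^2-\sigma/D},\qquad\beta:=\sqrt{\sigma-\alpha^2},\qquad\nu:=\frac n2-1.$$
As in \cite{BRR1,BRR2}, we solve the equation separately on the road and outside, and we match the two solutions. For a radial solution of \eqref{exp}, the quantity to be matched is $p=-b\vp'/\vp$. On the road it is
$$p_1(r):=Dk\frac{J_{\nu+1}(kr)}{J_\nu(kr)}=\sum_{i\geq1}\frac{2Dk^2r}{j_i^2-k^2r^2},\qquad0\leq r<j_1/k,$$
where the $j_i$ are the positive zeros of the Bessel function $J_\nu$ (we refer to \cite{Watson} for Bessel functions). Hence $p_1'>0$, $p_1(r)/r$ is increasing, $p_1$ blows up at $j_1/k$, and $p_1$ increases with $k$. Outside the road it is
$$p_0(r):=\beta\frac{K_{\nu+1}(\beta r)}{K_\nu(\beta r)}\quad\text{(free case)},\qquad
p_0(r):=\beta\tanh\big(\beta(L/2-r)\big)\quad\text{(periodic case)}.$$
By Sturm comparison, $p_0$ increases with $\beta$. Moreover $p_0'\leq0$. This is clear for $n=1$, when $p_0\equiv\beta$ in the free case. For $n\geq2$ it holds because $r^{-\nu}K_\nu(\beta r)$ is a multiple of $\int_1^\infty e^{-\beta rs}(s^2-1)^{\nu-1/2}ds$, which is log-convex in $r$.

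It follows that $p_1(R)=p_0(R)$ for a unique $R=R(\alpha)\in(0,j_1/k)\cap I$. In the free case this equation reads
\begin{equation}\label{Bessel}
Dk\frac{J_{\nu+1}(kR)}{J_\nu(kR)}=\beta\frac{K_{\nu+1}(\beta R)}{K_\nu(\beta R)}.
\end{equation}
The function $R(\alpha)$ is continuous and strictly decreasing. It tends to $\sup I$ as $\alpha^2\to\sigma/D$, and to some $R_0\geq0$ as $\alpha^2\to\sigma$.

\begin{theorem}\label{thm:iso}
Let $0\leq m<|Y|$ and $\sigma>0$. In both cases, every cross-section with $\int_Y(b-1)\leq(D-1)m$ satisfies
$$\alpha(\sigma,b)\geq\alpha(\sigma,b_m).$$
Moreover, $\alpha(\sigma,b_m)=\sqrt\sigma$ if $m\leq|B_{R_0}|$. Otherwise $\alpha(\sigma,b_m)$ is the unique $\alpha$ such that $|B_{R(\alpha)}|=m$.
\end{theorem}

This gives the properties of $A$ stated in the introduction. In the free case, a dilation in $y$ shows that
\begin{equation}\label{scaling}
\alpha(\sigma,b_m)=\sqrt\sigma\,A(m\sigma^{n/2}).
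\end{equation}

\subsection{Optimality of the ball}

We keep $\sigma$, $\alpha$ and $R=R(\alpha)$ fixed. Symmetrisation will turn a general cross-section into a radial laminate with some local proportion $\theta(r)$ of fast material. Its diffusivities along and across the layers are
$$b^+:=1+(D-1)\theta,\qquad b^-:=(1-\theta+\theta/D)^{-1}.$$
The corresponding Riccati equation, where $p_+:=\max(p,0)$, is
\begin{equation}\label{Riccati}
(r^{n-1}p)'=r^{n-1}\left(\frac{p_+^2}{b^-}+\alpha^2b^+-\sigma\right),\qquad p(0)=0.
\end{equation}
The next lemma says that it cannot blow up with less material than the ball contains.

\begin{lemma}\label{lem:Riccati}
Let $\theta:I\to[0,1]$ be measurable, with $\int_Y\theta(|y|)\,dy<|B_R|$. Then \eqref{Riccati} has a locally Lipschitz solution on the whole of $I$. In the periodic case, $p(L/2)<0$.
\end{lemma}

\begin{proof}
The equation rewrites $p'=F(r,p)+\theta G(p)$, with
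$$F(r,p):=p_+^2-\frac{n-1}rp-\beta^2,\qquad G(p):=(D-1)\Big(\alpha^2-\frac{p_+^2}D\Big).$$
We have $p_1'=F+G$ and $p_0'=F$. Therefore the function $\ol p$, equal to $p_1$ on $[0,R]$ and to $p_0$ for $r\geq R$, is the solution associated with $\theta=\one_{[0,R]}$. We regard $\theta$ as a control, and we show that $\ol p$ is the cheapest trajectory that reaches the graph of $p_0$. The comparison of costs in Step 3 is an instance of Miele's method \cite{Miele}.

Step 1. {\em Two inequalities.}\\
Call $h(r,p):=D\alpha^2-\beta^2-(n-1)p/r$. For $p\geq0$ we have $h=F+G+G/(D-1)$. At the point $(R,\ol p(R))$, this gives
$$G=p_1'(R)-p_0'(R)>0,\qquad h=p_1'(R)+\frac G{D-1}>0.$$
Both $\ol p(r)$ and $\ol p(r)/r$ are maximal at $r=R$. Consequently,
\begin{equation}\label{signs}
G(p)\geq G(\ol p(R))>0\quad\text{and}\quad h(r,p)>0\qquad\text{for }p\leq\ol p(r).
\end{equation}

Step 2. {\em A truncated equation.}\\
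By Picard iteration, there is a solution on $I$ of
$$p(r)=r^{1-n}\int_0^r\big(q^2-\beta^2+\theta G(q)\big)s^{n-1}ds,\qquad q:=\min(p_+,\ol p).$$
It is locally Lipschitz and $p(0)=0$. By \eqref{signs}, the bracket is at most
$$q^2-\beta^2+G(q)=q^2/D+Dk^2\leq\ol p^{\,2}/D+Dk^2.$$
Hence $p\leq p_1=\ol p$ on $[0,R]$. It remains to show that $p<\ol p$ for $r\geq R$. Then $q=p_+$, so $p$ solves \eqref{Riccati}, and $p(L/2)<\ol p(L/2)=0$ in the periodic case.

Step 3. {\em Comparison of the costs.}\\
Assume by contradiction that there is a first $r_1\geq R$ where $p(r_1)=\ol p(r_1)$. Then $p\leq\ol p$ on $[0,r_1]$, and $p$ solves \eqref{Riccati} there. For $p\leq\ol p(r)$, define
$$\Gamma(p):=\int_0^p\frac{ds}{G(s)},\qquad H(r,p):=\frac{n-1}r\,\Gamma(p)+\frac{F(r,p)}{G(p)}.$$
Using \eqref{signs}, we find
$$\partial_pH=\frac{2p_+}G-\frac{FG'}{G^2}=\frac{2(D-1)\,p_+\,h}{D\,G^2}\geq0.$$
Along a solution of \eqref{Riccati}, $(r^{n-1}\Gamma(p))'=r^{n-1}(\theta+H(r,p))$. We integrate this identity over $(0,r_1)$, for $p$ and for $\ol p$, and we subtract. Since the two functions have the same end values,
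$$\int_0^{r_1}\theta\,r^{n-1}dr-\int_0^Rr^{n-1}dr=\int_0^{r_1}\big(H(r,\ol p)-H(r,p)\big)r^{n-1}dr\geq0.$$
This contradicts the hypothesis on $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Set $\theta_b:=(b-1)/(D-1)$. We claim that
\begin{equation}\label{claim}
\int_Y\theta_b<|B_{R(\alpha)}|\quad\Rightarrow\quad\forall\vp\in H^1(Y),\quad\int_Y(\sigma\vp^2+b|\nabla\vp|^2)\geq\alpha^2\int_Yb\vp^2.
\end{equation}
Let us first see why this suffices. Call $\alpha_m$ the value of $\alpha(\sigma,b_m)$ announced in the statement. Letting $\alpha$ increase to $\alpha_m$ in \eqref{claim}, we get $\alpha(\sigma,b)\geq\alpha_m$ whenever $\int\theta_b\leq m$. The inequality $\alpha(\sigma,b_m)\leq\alpha_m$ is trivial if $\alpha_m=\sqrt\sigma$. Otherwise, it follows by testing \eqref{alpha} with the solution of \eqref{exp} obtained by matching.

By density, it is enough to prove \eqref{claim} when $\vp\geq0$ is continuous, piecewise affine and compactly supported, with $\nabla\vp\neq0$ a.e.\ in $\{\vp>0\}$.

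Step 1. {\em Symmetrisation.}\\
We average $\theta_b$ on the level sets of $\vp$, following \cite{AT,ALT}. Let $\psi(r)$ be the Schwarz rearrangement of $\vp$, which is Lipschitz and nonincreasing. For $\min\vp<s<\max\vp$, let $r(s)$ be the radius of the ball having the same measure as $\{\vp>s\}$. This measure is an absolutely continuous function of $s$, with derivative $-V(s)$, where $V(s):=\int_{\{\vp=s\}}|\nabla\vp|^{-1}$. Define
$$\theta(r(s)):=\frac1{V(s)}\int_{\{\vp=s\}}\frac{\theta_b}{|\nabla\vp|}\in[0,1],$$
and $\theta:=0$ where $\psi=0$. The coarea formula yields
$$\int_Y\theta\leq\int_Y\theta_b,\qquad\int_Y\psi^2=\int_Y\vp^2,\qquad\int_Yb^+\psi^2=\int_Yb\vp^2.$$
Let $S(s)$ be the perimeter of $B_{r(s)}$, so that $|\psi'(r(s))|=S(s)/V(s)$. By convexity, $1/b\leq1-\theta_b+\theta_b/D$. The isoperimetric and Cauchy-Schwarz inequalities then give, for a.e.\ $s$,
$$S(s)^2\leq\int_{\{\vp=s\}}b|\nabla\vp|\ \int_{\{\vp=s\}}\frac1{b|\nabla\vp|}
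\leq\frac{V(s)}{b^-(r(s))}\int_{\{\vp=s\}}b|\nabla\vp|.$$
(For $n=1$, the isoperimetric inequality says that $\{\vp=s\}$ has at least two points.) Integrating in $s$, we obtain $\int_Yb^-(\psi')^2\leq\int_Yb|\nabla\vp|^2$.

Step 2. {\em The radial inequality.}\\
Let $p$ be given by Lemma \ref{lem:Riccati}. Since $\psi'\leq0$,
$$b^-(\psi')^2+\frac{p_+^2}{b^-}\psi^2\geq2p_+\psi|\psi'|\geq-p\,(\psi^2)'.$$
Multiply by $r^{n-1}$ and integrate by parts over $I$. The only boundary term appears in the periodic case, and it is $-p(L/2)\psi(L/2)^2\geq0$. By \eqref{Riccati},
$$\int_Yb^-(\psi')^2\geq\int_Y(\alpha^2b^+-\sigma)\psi^2.$$
Together with Step 1, this proves \eqref{claim}.
\end{proof}

\section{Propagation}\label{sec:prop}

In this section we prove Theorem \ref{thm:main}. We first show that the decay rates of the cross-sections add up along the $x$-axis, in any medium. We then show that the resulting bound is exact when the cross-section changes rarely. Both results hold for arbitrary media in the stated classes, without the constraint \eqref{budget}.

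\subsection{Upper bound}

\begin{proposition}\label{pro:upper}
For every medium $a$, every solution $u$ and every $\sigma>0$, there is $C>0$ such that
$$u(t,x,y)\leq C\exp\left((1+\sigma)t-\int_0^x\alpha(\sigma,a(\xi,\cdot))\,d\xi\right),\qquad t\geq1,\ x\geq0,\ y\in\R^n.$$
In particular, $\ol w(a)\leq(1+\sigma)/g$ if $\liminf_{x\to+\infty}\frac1x\int_0^x\alpha(\sigma,a(\xi,\cdot))\,d\xi\geq g>0$.
\end{proposition}

\begin{proof}
We use the exponential weights of Davies \cite{Davies}. The integrand above is measurable, since the infimum \eqref{alpha} can be restricted to a countable set. Let $\rho(x)$ be the integral for $x\geq0$, and $\rho(x):=0$ for $x<0$. For $k>0$, call $\rho_k:=\min(\rho,k)$ and $\zeta:=e^{\rho_k}P_tu_0$. Then
$$\frac12\frac d{dt}\int\zeta^2=\int a\big((\rho_k')^2\zeta^2-|\nabla\zeta|^2\big)
\leq\int_\R\int_{\R^n}a\big((\rho')^2\zeta^2-|\nabla_y\zeta|^2\big)\,dy\,dx\leq\sigma\int\zeta^2.$$
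The last inequality is \eqref{alpha}, applied for a.e.\ $x$. Letting $k\to+\infty$, we get $\|e^\rho P_tu_0\|_{L^2}\leq Ce^{\sigma t}$. As $|\rho'|\leq\sqrt\sigma$, the Cauchy-Schwarz inequality and \eqref{Aronson} yield
$$e^{\rho(x)}P_{t+1}u_0(X)\leq\big\|p_1(X,\cdot)e^{\sqrt\sigma|X-\cdot|}\big\|_{L^2}\|e^\rho P_tu_0\|_{L^2}\leq C'e^{\sigma t}.$$
We conclude because $u\leq e^tP_tu_0$.
\end{proof}

\subsection{Spreading along a road with variable section}

A {\em mixture} is a finitely supported probability measure $\pi=\sum_i\pi_i\delta_{b^i}$ on the set of radial cross-sections. Let $(\ell_j)_{j\geq1}$ be either a positive constant $\ell$ or the sequence $\ell_j=j$, and call $x_j:=\ell_1+\dots+\ell_{j-1}$. We divide each block $[x_j,x_{j+1})$ into consecutive intervals of lengths $\pi_i\ell_j$, and we set $a(x,\cdot)=b^i$ on the $i$-th one. For $x<0$, we extend $a$ periodically if $\ell_j$ is constant, and by $b^1$ otherwise. We refer to these as the {\em periodic} and the {\em slowly alternating} media built on $\pi$. The following result is a counterpart of the formulas for slowly oscillating one-dimensional media of \cite{HFR,HNR}.

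\begin{proposition}\label{pro:lower}
Let $\Pi$ be a nonempty convex set of mixtures and let
$$0<c<\inf_{\sigma>0}\frac{1+\sigma}{g(\sigma)},\qquad g(\sigma):=\inf_{\pi\in\Pi}\sum_i\pi_i\,\alpha(\sigma,b^i).$$
There is $\pi\in\Pi$ such that $\ul w(a)\geq c$ if $a$ is the slowly alternating medium built on $\pi$, or a periodic one with $\ell$ large enough.
\end{proposition}

We say that $\vp$ is {\em admissible} if it is radial and Lipschitz, $\int\vp^2=1$, and for some $\varrho>0$ it is positive for $|y|<\varrho$, zero for $|y|\geq\varrho$, and nonincreasing in $|y|$ near $\varrho$. If $b$ is radial, the infimum \eqref{EM} can be restricted to such functions. Indeed, averaging $\vp^2$ over spheres preserves $M$ and does not increase $E$. One then approximates by smooth, nonnegative, radial functions with compact support, and adds a small multiple of $(\varrho-|y|)_+$ with $\varrho$ large.

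\begin{lemma}\label{lem:transport}
Let $b$ be a radial cross-section, let $\vp$ be admissible, let $E,M$ be as in \eqref{EM}, and let $v,\e>0$. There is $\ell_0$ with the following property. If $\ell\geq\ell_0$ and $a$ is any medium such that $a(x,\cdot)=b$ for $x_0<x<x_0+\ell$, then
$$P_{\ell/v}\one_{B(x_0,0)}\geq\exp\left(-\Big(\frac v{4M}+\frac Ev+\e\Big)\ell\right)\quad\text{in }B(x_0+\ell,0).$$
\end{lemma}

We use this lemma first and prove it afterwards.

\begin{proof}[Proof of Proposition \ref{pro:lower}]
Step 1. {\em Choice of the velocities.}\\
Consider all finite families $(\pi_i,b^i,\vp_i,v_i)$ with $\sum_i\pi_i\delta_{b^i}\in\Pi$, $\pi_i>0$, $\vp_i$ admissible and $v_i>0$. The $b^i$ need not be distinct: repeating one of them only subdivides the corresponding interval. The pairs
$$\tau:=\sum_i\frac{\pi_i}{v_i},\qquad\Lambda:=\sum_i\pi_i\Big(\frac{v_i}{4M_i}+\frac{E_i}{v_i}\Big)$$
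form a convex subset $\mathcal S$ of $\R^2$. Minimising in $v_i$ and $\vp_i$, we see that
$$\inf_{\mathcal S}(\Lambda+\sigma\tau)=g(\sigma)\qquad\text{for }\sigma>0.$$
We claim that $\mathcal S$ meets the open convex set $\{\tau<1/c,\ \Lambda<\tau\}$. If not, a line separates them: there are $s_1,s_2\geq0$, not both zero, such that
$$s_1(\tau-1/c)+s_2(\Lambda-\tau)\geq0\quad\text{on }\mathcal S.$$
Since $\tau$ can be arbitrarily small, $s_2>0$. Hence $\Lambda+\sigma\tau\geq(1+\sigma)/c$ on $\mathcal S$, with $\sigma:=s_1/s_2-1\geq-1$. If $\sigma>0$, this contradicts the choice of $c$. If $-1\leq\sigma\leq0$, take $v_i=\e$ and $E_i\leq\e^2$. Then $\Lambda+\sigma\tau\leq2\e+\sigma/\e$, which gives a contradiction for small $\e$. The claim follows. We fix a family with $\tau<1/c$ and $\Lambda<\tau$, and we call $\pi$ its mixture.

Step 2. {\em Crossing the blocks.}\\
Take $\delta>0$ such that $(1-\delta)\tau\geq\Lambda+\delta$, and let $\eta$ be as in \eqref{linear}. Call $X_j:=(x_j,0)$. Applying Lemma \ref{lem:transport} on each interval, we find $\ell_*$ such that
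$$\ell_j\geq\ell_*\quad\Rightarrow\quad P_{\tau\ell_j}\one_{B(X_j)}\geq e^{-(\Lambda+\delta)\ell_j}\one_{B(X_{j+1})}.$$
Let $\ell_j\geq\ell_*$ for $j\geq j_0$, and set $t_j:=1+\tau(x_j-x_{j_0})$. Since $u(1,\cdot)>0$, there is $\mu\in(0,\eta]$ such that the inequality
$$u(t_j,\cdot)\geq\mu e^{-\tau\ell_j}\quad\text{in }B(X_j)$$
holds for $j=j_0$. By \eqref{linear} with $T=\tau\ell_j$, and because $(\ell_j)$ is nondecreasing, it holds for all $j\geq j_0$.

Step 3. {\em Convergence to $1$.}\\
Let $0\leq x\leq ct$ and $|y|\leq\rho$. Take $j\geq j_0$ such that $x_j\leq x<x_{j+1}$, or $j=j_0$ if $x<x_{j_0}$. Then $t-t_j\geq(1-\tau c)t-1$, whereas $\ell_j+|X-X_j|=o(t)$ uniformly. Lemma \ref{lem:hair} shows that $u(t,X)\to1$ uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
We may take $x_0=0$. The idea, which goes back to Nash (see \cite{FS,Norris}), is to average the logarithm of $\zeta:=P_t\one_{B(0)}$ against a probability density. Here the density moves with velocity $v$. Let $d\geq2v$ be a large constant, and let $\chi(s):=\sqrt{2/d}\,\sin(\pi s/d)$ on $[0,d]$, extended by $0$. Define
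$$\psi(t,x,y):=\chi(x-v(t-1))\vp(y),\qquad1\leq t\leq t_1:=1+(\ell-d)/v.$$
Then $\int\psi^2=1$, and $a=b$ a.e.\ on the support of $\psi$. Consider the vector fields
$$W(y):=\frac{v\,y}{|y|^n}\int_0^{|y|}\Big(1-\frac bM\Big)\vp^2s^{n-1}ds,\qquad
\mathbf J:=\Big(\frac{vb}M\psi^2,\ 2\chi\chi'\,W\Big).$$
We have $\dv_yW=v(1-b/M)\vp^2$, whence $\partial_t\psi^2+\dv\mathbf J=0$. The definition of $M$ implies that $W=0$ for $|y|\geq\varrho$. It also gives $|W(y)|\leq C\int_{|y|}^\varrho\vp^2ds$ for $|y|$ close to $\varrho$. Since $\vp$ is nonincreasing there, we deduce that $|W|\leq C\vp$ everywhere.

The function $\zeta$ is positive and continuous, and it is of class $C^1$ in $t>0$ with values in $H^1$. Testing its equation with $\psi^2/\zeta$, we obtain
\[\begin{split}
\frac d{dt}\int\psi^2\log\zeta&=\int b\psi^2|\nabla\log\zeta|^2+(\mathbf J-2b\psi\nabla\psi)\cdot\nabla\log\zeta\\
&\geq-\int_{\{\psi>0\}}\frac{|\mathbf J/\psi-2b\nabla\psi|^2}{4b}.
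\end{split}\]
Now,
$$\frac{\mathbf J}\psi-2b\nabla\psi=\chi\Big(\frac{vb\vp}M,\ -2b\nabla\vp\Big)+2\chi'\Big(-b\vp,\ \frac W\vp\Big),$$
and $\|\chi\|_{L^2}=1$, $\|\chi'\|_{L^2}=\pi/d$. The last integral is therefore $v^2/(4M)+E+O(1/d)$. We fix $d$ so that the error is at most $\e v/2$.

By \eqref{Aronson}, $\zeta(1,\cdot)$ is bounded from below on the support of $\psi(1,\cdot)$ by a positive constant independent of $\ell$ and $a$. Integrating in time and using Jensen's inequality, we get
$$\int\psi^2(t_1,\cdot)\,\zeta(t_1,\cdot)\geq c_1\exp\left(-\Big(\frac v{4M}+\frac Ev+\frac\e2\Big)\ell\right).$$
The function $\psi(t_1,\cdot)$ is bounded and supported in $[\ell-d,\ell]\times\{|y|\leq\varrho\}$. The remaining time $\ell/v-t_1=d/v-1\geq1$ does not depend on $\ell$. Thus, by \eqref{Aronson}, $\zeta(\ell/v,\cdot)$ satisfies the same lower bound in $B(\ell,0)$, with another constant $c_2>0$. This constant is absorbed for $\ell$ large.
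\end{proof}

\subsection{Maximal velocity}

By \eqref{scaling}, the convex envelope of $m\mapsto\alpha(\sigma,b_m)$ is
$$\hat\alpha(\sigma,m):=\sqrt\sigma\,\hat A(m\sigma^{n/2}).$$
It is nonincreasing in $m$ and continuous for $m>0$. It is concave in $\sigma$, being an infimum of convex combinations of concave functions. With $\sigma=\lambda^2$, we have
$$c^*(m)=\min_{\sigma>0}\frac{1+\sigma}{\hat\alpha(\sigma,m)},\qquad\crd(m)=\min_{\sigma>0}\frac{1+\sigma}{\alpha(\sigma,b_m)}.$$

\begin{proof}[Proof of Theorem \ref{thm:main} parts (i) and (iii)]
Let $a\in\cA(m)$. The quantity $m(\xi):=\int\theta_a(\xi,y)\,dy$ is finite for a.e.\ $\xi>0$. Theorem \ref{thm:iso} and Jensen's inequality yield
$$\frac1x\int_0^x\alpha(\sigma,a(\xi,\cdot))\,d\xi\geq\frac1x\int_0^x\hat\alpha(\sigma,m(\xi))\,d\xi\geq\hat\alpha\Big(\sigma,\frac1x\int_0^xm(\xi)\,d\xi\Big).$$
The lower limit as $x\to+\infty$ is at least $\hat\alpha(\sigma,m)$, and part (i) follows from Proposition \ref{pro:upper}.

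If $a=b(y)$, then $\alpha(\sigma,b)\geq\alpha(\sigma,b_m)$, so Proposition \ref{pro:upper} gives $\ol w(a)\leq\crd(m)$. Proposition \ref{pro:lower} with $\Pi=\{\delta_{b_m}\}$ gives $\ul w(b_m)\geq\crd(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part (ii)]
Let $\lambda$ be a minimiser in the definition of $c^*=c^*(m)$. Call $\sigma_*:=\lambda^2$ and $\mu:=m\lambda^n$. Let $l$ be an affine function with $l\leq\hat A$ and $l(\mu)=\hat A(\mu)$. The function $\hat A$ tends to $D^{-1/2}$ at infinity. On the other hand $\hat A(\mu)>D^{-1/2}$, because $A$ lies above the convex function
$$s\mapsto D^{-1/2}+\big(A(2\mu)-D^{-1/2}\big)\Big(1-\frac s{2\mu}\Big)_+.$$
Hence $l$ has negative slope. The continuous function $A-l\geq0$ thus tends to $+\infty$, and its convex envelope vanishes at $\mu$. It follows that there are $\mu_1\leq\mu\leq\mu_2$ and weights $\pi_1,\pi_2\geq0$, $\pi_1+\pi_2=1$, such that
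\begin{equation}\label{contact}
\pi_1\mu_1+\pi_2\mu_2=\mu,\qquad\pi_1A(\mu_1)+\pi_2A(\mu_2)=\hat A(\mu).
\end{equation}
We show that any such choice produces an optimal medium. Set $m_i:=\mu_i\lambda^{-n}$, and
$$g(\sigma):=\pi_1\alpha(\sigma,b_{m_1})+\pi_2\alpha(\sigma,b_{m_2}),\qquad g_0(\sigma):=\sqrt\sigma\,l(m\sigma^{n/2}).$$
We have $g_0\leq\hat\alpha(\cdot,m)\leq g$ and $\hat\alpha(\sigma,m)\leq(1+\sigma)/c^*$, with equalities at $\sigma_*$. Therefore $(1+\sigma)/c^*$ is the tangent line at $\sigma_*$ to the smooth function $g_0$. The function $g$ is concave and touches $g_0$ from above at $\sigma_*$, so it lies below this line:
\begin{equation}\label{saddle}
\inf_{\sigma>0}\frac{1+\sigma}{g(\sigma)}=c^*(m).
\end{equation}
The media built on $\pi=\pi_1\delta_{b_{m_1}}+\pi_2\delta_{b_{m_2}}$ belong to $\cA(m)$. We conclude by Proposition \ref{pro:lower} with $\Pi=\{\pi\}$, and by part (i).
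\end{proof}

\section{Shape of the optimal road}\label{sec:shape}

We keep the notation $\lambda$, $\mu$ of the last proof. By \eqref{contact}, the uniform road is optimal if $\hat A(\mu)=A(\mu)$. By the definition of $\gamma$ and $m_0$, we have $\hat A(s)=1-\gamma s$ on $[0,m_0]$. Thus, if $\mu<m_0$, we can take $\mu_1=0$ and $\mu_2=m_0$, and an interrupted road of section $m_0\lambda^{-n}$ is optimal. Notice also that $\lambda+\lambda^{-1}\leq c^*(m)\leq2\sqrt D$, so $\lambda$ stays in a compact subset of $(0,+\infty)$ independent of $m$. Throughout this section, \eqref{Bessel} is used with $\sigma=1$.

\subsection{Small and large volumes}

\begin{proof}[Proof of Theorem \ref{thm:shape} part (i)]
As $R\to0$, we have $p_1(R)=O(R)$ uniformly in $\alpha$. Recall that $1-\alpha\leq\beta^2$. If $n=1$, then $\beta=p_1(R)$, whence $1-A(m)=O(m^2)$. If $n=2$, then $Rp_0(R)\sim1/|\log(\beta R)|$, whence $\beta\leq R^{-1}e^{-c/R^2}$ and $1-A(m)=O(e^{-c'/m})$, with $c,c'>0$. If $n\geq3$, then $Rp_0(R)\geq n-2$, whence $R_0>0$ and $A=1$ near $0$. In all cases $(1-A(m))/m$ tends to $0$ at $0$, as it does at $+\infty$. This shows that $\gamma$ and $m_0$ are well defined. The estimates on $\crd$ follow from $2\leq\crd(m)\leq2/A(m)$.

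For small $m$, we have $m\lambda^n<m_0$ for all $\lambda$ in the compact set above. So an interrupted road is optimal, and $c^*(m)$ is the minimum of $(\lambda+\lambda^{-1})/(1-\gamma m\lambda^n)$ over that set. This minimum is $2+2\gamma m+O(m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape} part (ii)]
It is enough to show that $\hat A=A$ near $+\infty$. With $\e:=1/R$ and $s:=kR$, equation \eqref{Bessel} becomes
$$\frac{J_\nu(s)}{DsJ_{\nu+1}(s)}=\frac\e\beta\,\frac{K_\nu(\beta/\e)}{K_{\nu+1}(\beta/\e)},\qquad\beta=\sqrt{1-1/D-\e^2s^2}.$$
The right-hand side is smooth up to $\e=0$. Indeed, $\sqrt\xi\,e^\xi K_\nu(\xi)$ is constant if $\nu=-1/2$, and for $\nu>-1/2$ it is a multiple of $\int_0^\infty e^{-t}t^{\nu-1/2}(1+t/(2\xi))^{\nu-1/2}dt$. As $\e\to0$, $s$ tends to the simple zero $j_1$ of $J_\nu$. By the implicit function theorem, $s$ is a smooth function of $\e\geq0$ small. Thus
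$$A=(1/D+\e^2s^2)^{1/2}=D^{-1/2}+\e^2\Phi(\e),$$
with $\Phi$ smooth, $\Phi(0)>0$, and $\e$ proportional to $m^{-1/n}$. Consequently, $A$ is convex on some half-line $[\ol m,+\infty)$, and $mA'(m)\to0$.

For $m>\ol m$, the tangent line at $m$ lies below $A$ on $[\ol m,+\infty)$. On $[0,\ol m]$ it is at most $A(m)+m|A'(m)|$, which is smaller than $A(\ol m)$ for $m$ large. It then lies below $A$ everywhere, that is, $\hat A(m)=A(m)$.
\end{proof}

\subsection{Threshold in the plane}

\begin{proof}[Proof of Theorem \ref{thm:shape} part (iii)]
Step 1. {\em $A$ is strictly concave and then strictly convex.}\\
For $n=1$, \eqref{Bessel} reads $Dk\tan(km/2)=\beta$, with $k^2+\beta^2=1-1/D$. In terms of $s:=\beta/(Dk)\in(0,+\infty)$,
$$m=2\sqrt{\frac{1+D^2s^2}{1-1/D}}\,\arctan s,\qquad A=\sqrt{\frac{1+Ds^2}{1+D^2s^2}}.$$
Differentiating, we find that $-1/A'(m)$ is a positive constant times $Q_1+Q_2$, where
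$$Q_1:=\frac{(1+D^2s^2)^2\sqrt{1+Ds^2}}{s(1+s^2)},\qquad Q_2:=D^2(1+D^2s^2)\sqrt{1+Ds^2}\,\arctan s.$$
We regard these as functions of $\log s$. With $q(t):=t/(1+t)$,
$$\frac{d\log Q_1}{d\log s}=4q(D^2s^2)+q(Ds^2)-2q(s^2)-1.$$
This is positive if $Ds\geq1$. It is strictly increasing if $Ds\leq1$, because $tq'(t)$ increases on $[0,1]$. The function $Q_2$ is increasing. It is convex for $s\leq1$, as a product of positive, increasing, convex functions of $\log s$. Hence $Q_1+Q_2$ is strictly convex for $Ds\leq1$, it has positive derivative for $Ds\geq1$, and it blows up as $s\to0$. It is therefore strictly decreasing and then strictly increasing, which proves the assertion.

It follows that $m_0$ is the only critical point of $(1-A(m))/m$, that $A'(m_0)=-\gamma$, and that
$$\hat A(m)=1-\gamma m<A(m)\ \text{ on }(0,m_0),\qquad\hat A=A\ \text{ on }[m_0,+\infty).$$
By \eqref{concave} and \eqref{scaling}, $\lambda A(m_0\lambda)$ has positive derivative at $\lambda=1$. This derivative is $1-2\gamma m_0$.

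Step 2. {\em Location of the minimiser.}\\
The function $\lambda\mapsto\lambda(1-\gamma m\lambda)/(1+\lambda^2)$ increases up to the point
$$\lambda_m:=\sqrt{1+\gamma^2m^2}-\gamma m,$$
where it has a local maximum equal to $\lambda_m/2$. Moreover, $m\lambda_m<m_0$ if and only if $m^2(1-2\gamma m_0)<m_0^2$, that is, $m<m_*$.

Suppose that $m<m_*$. Then $\lambda_m^2$ is a local maximum point of $\hat\alpha(\sigma,m)/(1+\sigma)$. Since $\hat\alpha$ is concave in $\sigma$, it is a global one. Thus $c^*(m)=2/\lambda_m$, which is the announced formula, and the interrupted road of width $m_0/\lambda_m$ is optimal. The uniform road is not, because
$$\crd(m)\leq\frac{\lambda_m+\lambda_m^{-1}}{A(m\lambda_m)}<\frac{\lambda_m+\lambda_m^{-1}}{\hat A(m\lambda_m)}=c^*(m).$$
Suppose that $m\geq m_*$. Then $\lambda\hat A(m\lambda)/(1+\lambda^2)$ is strictly increasing on $(0,m_0/m]$. Hence $\mu\geq m_0$, and the uniform road is optimal.
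\end{proof}

\section{The large diffusion limit of $c^*$}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Case 1) $N\geq3$.\\
Points have zero capacity in $\R^n$. So, given $\e>0$, there is $\vp$ equal to $1$ near the origin with $\|\vp\|_{H^1}^2\leq\e$. Let $m=\kappa/(D-1)$. For $D$ large, $\vp=1$ on the ball of measure $m$, and \eqref{alpha} gives $\alpha(\sigma,b_m)^2\leq\e(1+\sigma)/\kappa$. Hence $c^*(m)\geq\crd(m)\geq\sqrt{\kappa/\e}$.

Case 2) $N=2$.\\
Call $A_D(\kappa):=A(\kappa/(D-1))$. By Theorem \ref{thm:iso}, this is the minimum of $\alpha(1,b)$ under the constraints $1\leq b\leq D$ and $\int(b-1)\leq\kappa$. It is therefore nonincreasing in $D$. Passing to the limit in the equation $Dk\tan(k\kappa/(2D-2))=\beta$, we see that its limit $A_\infty(\kappa)$ is the solution $\alpha\in(0,1)$ of
$$\kappa\alpha^2=2\sqrt{1-\alpha^2}.$$
Consequently, $(1-A_D(\kappa))/\kappa$ increases to
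$$\frac{1-A_\infty(\kappa)}\kappa=\frac{\alpha^2}2\sqrt{\frac{1-\alpha}{1+\alpha}}.$$
This function tends to $0$ at both ends. Its only critical point is given by $2(1-\alpha^2)=\alpha$, that is, $\alpha=z$ and $\kappa=\kappa_0:=\sqrt2\,z^{-3/2}$, where it equals $\gamma_\infty$. We infer that, as $D\to+\infty$,
$$\frac\gamma{D-1}\to\gamma_\infty,\qquad(D-1)m_0\to\kappa_0,\qquad(D-1)m_*\to\frac{\kappa_0}{\sqrt{2z-1}}=\kappa_*.$$
Next, $\crd(\kappa/(D-1))$ is bounded by $2/A_\infty(\kappa)$, so the corresponding minimisers stay in a compact set. By Dini's theorem, it converges to the minimum of $(\lambda+\lambda^{-1})/A_\infty(\kappa\lambda)$. Setting $\alpha=\lambda A_\infty(\kappa\lambda)$, we have $\lambda^2=\alpha^2+\kappa^2\alpha^4/4$. This minimum is thus the second expression in the statement.

For $\kappa\neq\kappa_*$, the result now follows from Theorem \ref{thm:shape} part (iii). It also follows for $\kappa=\kappa_*$, because both expressions are then equal to $2/\sqrt{2z-1}$, the minimum being attained at $\alpha=z\sqrt{2z-1}$.
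\end{proof}

\section{Periodic composites}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Part (i). The upper bound is obtained as in Theorem \ref{thm:main} part (i), using the periodic case of Theorem \ref{thm:iso} and the value $\alpha_L(\sigma,L)=\sqrt{\sigma/D}$. For the lower bound, apply Proposition \ref{pro:lower} to the set $\Pi$ of mixtures of simple laminates $b^L_{m_i}$, $0\leq m_i\leq L$, with $\sum_i\pi_im_i=m$. For this set, $g=\hat\alpha_L(\cdot,m)$.

Part (ii). Propositions \ref{pro:upper} and \ref{pro:lower} give
$$w(b_m^L)=\min_{\sigma>0}\frac{1+\sigma}{\alpha_L(\sigma,m)}.$$
By \eqref{concave}, the quotient is nondecreasing for $\sigma\geq1$, so the minimum is attained at some $\sigma\leq1$. It is then sufficient to show that $\alpha_L(\sigma,\cdot)$ is convex when $\e:=\sigma L^2/4$ is small.

Write $m=\vartheta L$, $\alpha_L^2=\sigma s$ and $T(\xi):=\tan\sqrt\xi/\sqrt\xi$, which is analytic near $0$. The matching condition $Dk\tan(km/2)=\beta\tanh(\beta(L-m)/2)$ becomes
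$$(Ds-1)\,\vartheta\,T\big(\e\vartheta^2(s-1/D)\big)-(1-s)(1-\vartheta)\,T\big(-\e(1-\vartheta)^2(1-s)\big)=0.$$
For $\e=0$, the left-hand side is $(1+(D-1)\vartheta)s-1$. By the implicit function theorem, $\sqrt s$ converges in $C^2([0,1])$, as $\e\to0$, to the function $\vartheta\mapsto(1+(D-1)\vartheta)^{-1/2}$. The latter has positive second derivative, which proves the convexity.

Part (iii). In the periodic case $p_0<\beta$, and $p_0\to\beta$ locally uniformly as $L\to+\infty$. Theorem \ref{thm:iso} then shows that $\alpha_L(\sigma,m')\leq\alpha(\sigma,b_{m'})$ for $m'<L$, and that $\alpha_L(\sigma,m')\to\alpha(\sigma,b_{m'})$. The convergence implies that
$$\limsup_{L\to+\infty}w(b_m^L)\leq\crd(m).$$
The inequality implies that $\hat\alpha_L(\cdot,m)\leq g$ for $L>m_2$, where $g$ and $m_2$ are as in \eqref{saddle}. Hence $c_L^*(m)\geq c^*(m)$. Since $c^*(m)>\crd(m)$ for $m<m_*$, the proof is complete.
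\end{proof}

\end{document}
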